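\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\G}{\Gamma}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Finiteness theorems for PL manifolds of bounded regular genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular genus extends the Heegaard genus to PL manifolds of every dimension, by means of edge-colored graphs. In dimension three, genus one already allows infinitely many manifolds. We show that the behavior in every dimension $n\ge5$ is the opposite. The closed orientable $n$-manifolds of regular genus at most $g$ have only finitely many homotopy types, and only finitely many possibilities for their rational Pontryagin classes. As a consequence, the regular genus is finite-to-one on the closed simply-connected PL $n$-manifolds. The proof encodes a colored triangulation by curves on a surface, and simplifies the curves by a bounded number of cut-and-paste moves.
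\end{abstract}

\section{Introduction}

Edge-colored graphs provide two basic invariants of a PL manifold $M$. The \emph{gem-complexity} measures the size of a smallest graph representing $M$. The \emph{regular genus} $\mathcal G(M)$, due to Gagliardi (\cite{Ga}), is the least genus of a surface in which such a graph embeds regularly; it is the usual genus for surfaces and the Heegaard genus for $3$-manifolds.

Much work has been devoted to the classification of manifolds by regular genus. Genus zero characterizes spheres (\cite{FG}), and $5$-manifolds are classified up to genus seven (\cite{CG}). Real projective spaces and products of spheres are studied in \cite{CS} and \cite{Cr}. In dimension four there are lower bounds in terms of the Euler characteristic and the rank of the fundamental group (\cite{BC}), while Casali and Cristofori (\cite{CC2}) obtain upper bounds from Kirby diagrams.

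Behind any such classification lies the question whether a bound on the genus leaves finitely many manifolds. For gem-complexity the analogous property is obvious (see \cite{CC1} for a comparison of the two invariants). For regular genus it is not, since a fixed surface carries arbitrarily large graphs, and the lens spaces show that it fails in dimension three. The aim of this paper is to prove the following two results.

\begin{thm}\label{main1}
Let $n\ge5$ and $g\ge0$. The closed oriented PL $n$-manifolds $M$ with $\mathcal G(M)\le g$ can be divided into finitely many classes, so that any two manifolds in the same class are related by an orientation-preserving homotopy equivalence which preserves the rational Pontryagin classes.
\end{thm}

No assumption is made on the fundamental group.

\begin{thm}\label{main2}
Let $n\ge5$ and $g\ge0$. Up to PL homeomorphism, there are only finitely many closed simply-connected PL $n$-manifolds $M$ with $\mathcal G(M)\le g$. The same holds for closed orientable PL $n$-manifolds with free fundamental group.
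\end{thm}

For an arbitrary fundamental group, Theorem \ref{main1} leaves an ambiguity coming from the Wall group and the Whitehead group, and we do not decide PL finiteness in that generality. We make no claim about dimension four.

In Section \ref{sec.systems} we describe a manifold of regular genus at most $g$, up to maps with contractible fibers, as the product of a surface and a disc attached to an $(n-2)$-dimensional polyhedron from a finite list. The attaching map may be arbitrarily complicated. In Section \ref{sec.moves} we introduce \emph{wall moves}, and in Section \ref{sec.reduction} we prove that a bounded number of them brings the attaching map into a finite list too. The moves need not preserve the manifold, nor even the property of being one. However, as shown in Section \ref{sec.proofs}, they preserve a fundamental class and change the relevant signatures by a bounded amount.

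The main outside tools are the subsurface projections of Masur and Minsky (\cite{MM}, \cite{Be}, \cite{BHS}) and the classification of Poincar\'e complexes by Baues and Bleile (\cite{BB}). Simplifying by mapping classes of subsurfaces is in the spirit of the shortening argument of \cite{RS}. Deducing finiteness from homotopy types and Pontryagin classes is a standard use of surgery theory (\cite{Wa}).

\section{Colored graphs and regular genus}\label{sec.prelim}

We work in the PL category, and the manifolds represented by graphs are closed, connected and oriented. See \cite{FGG} for background.

An \emph{$(n+1)$-colored graph} $\G$ is a finite connected loopless multigraph, in which every vertex meets exactly one edge of each color $i\in\mathbb Z_{n+1}$. For a set $T$ of colors, a \emph{$T$-residue} is a component of the subgraph formed by all vertices and by the edges with colors in $T$.

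Let $\sigma$ be an $n$-simplex with facets $\sigma_0,\dots,\sigma_n$, and let $\Pi$ be a polygon with sides $\Pi_0,\dots,\Pi_n$ in cyclic order. We write $\sigma_T=\bigcap_{i\in T}\sigma_i$ and $\Pi_T=\bigcap_{i\in T}\Pi_i$. Set
$$K(\G)=(V(\G)\times\sigma)/\sim\,,\qquad F(\G)=(V(\G)\times\Pi)/\sim\,,$$
where $(u,x)\sim(v,x)$ whenever $u,v$ are $i$-adjacent and $x\in\sigma_i$ (resp. $x\in\Pi_i$). The graph is a \emph{gem} of $M$ if $K(\G)\cong M$. In this case $F(\G)$ is a closed orientable surface; it is the surface of the regular embedding of $\G$ associated to the cyclic order of the colors.

\begin{defn}
The \emph{regular genus} $\mathcal G(M)$ is the minimum genus of $F(\G)$ over all gems $\G$ of $M$.
\end{defn}

The other cyclic orders are accounted for by renaming the colors. The sphere has a gem of genus one with four vertices, in which the colors $0,2$ form one perfect matching and the remaining colors form another. By connected sum with it, every $M$ with $\mathcal G(M)\le g$ has a gem whose surface has genus exactly $g$.

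From now on we fix $n\ge5$, $g\ge2$ and a closed oriented surface $F$ of genus $g$. The word \emph{bounded} refers to bounds independent of the manifold and of its gem. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We will use the fact that a surjection of compact ANRs with contractible point-inverses is a homotopy equivalence (\cite{La}).

\section{From gems to chord systems}\label{sec.systems}

A \emph{chord} is an unordered pair of distinct, non-consecutive colors. Two chords \emph{cross} if their four ends are distinct and alternate in the cyclic order. A \emph{dissection} is a set of pairwise non-crossing chords. Let $\Lambda$ be the cone of all non-negative weights $\theta=(\theta_\chi)$ on the chords whose support is a dissection, and set
$$D=\Big\{\theta\in\Lambda:\sum\theta_\chi\le1\Big\},\qquad S=\Big\{\theta\in\Lambda:\sum\theta_\chi=1\Big\}.$$

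A \emph{box} is a partition of the colors into four non-empty intervals $I_1,I_2,I_3,I_4$, in cyclic order. Given a box, a chord is \emph{positive} if it joins $I_1$ to $I_3$, and \emph{negative} if it joins $I_2$ to $I_4$. Each positive chord crosses each negative one. Let $D_+$ (resp. $D_-$) be the set of $\theta\in D$ whose support has no negative (resp. no positive) chord. Put $D_0=D_+\cap D_-$, and let $S_+,S_-,S_0$ be the intersections of these sets with $S$.

By drawing a chord $\{a,b\}$ as an arc from $\Pi_a$ to $\Pi_b$, we identify $\Lambda$ with the space of measured laminations of $\Pi$. Thurston's shear coordinates along the diagonals of any triangulation of $\Pi$ give a positively homogeneous PL homeomorphism $\Lambda\to\mathbb R^{n-2}$ (\cite{FT}). Choose a triangulation containing the quadrilateral spanned by the four corners which separate the intervals of a box. Then one coordinate is, up to sign, the total positive weight minus the total negative weight. Hence:
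\begin{center}
\emph{$D$ is an $(n-2)$-ball with boundary $S$, and $D_0$ is an equatorial disc cutting it into $D_+$ and $D_-$.}
\end{center}

\begin{defn}
A \emph{chord system} on $F$ is a finite family of embedded annuli $\alpha:\mathbb S^1\times[0,1]\to F$, each labelled by a chord $\chi(\alpha)$, such that two annuli are disjoint unless their labels cross.
\end{defn}

For a dissection $\delta$, the annuli with labels in $\delta$ are disjoint. Collapse to a point each of their circles $\alpha(\mathbb S^1\times\{s\})$, $0<s<1$, and each component of the complement of all these circles. The quotient of $F$ is a connected graph $G_\delta$, with an edge $[0,1]$ for each of these annuli. If $\delta\subset\delta'$, there is a contraction $G_{\delta'}\to G_\delta$. These graphs and contractions, with their oriented and labelled edges, form the \emph{pattern} of the system.

For $\theta\in S$ with support $\delta$, let $G_\theta$ be obtained from $G_\delta$ by collapsing the segment $[\theta_{\chi(\alpha)},1]$ of each edge $\alpha$. The pattern determines two compact polyhedra,
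$$X=\bigcup_{\theta\in S}\{\theta\}\times G_\theta\,,\qquad C=\varprojlim_\delta G_\delta\subset\prod_\delta G_\delta\,.$$
Over the simplex of $S$ spanned by $\delta$, the polyhedron $X$ has a copy of that simplex for each vertex of $G_\delta$, and a cell $\{(\theta,s):0\le s\le\theta_{\chi(\alpha)}\}$ for each edge $\alpha$. Thus $\dim X\le n-2$. The quotient maps $G_\delta\to G_\theta$ and $F\to G_\delta$ give PL maps
$$e:C\times S\to X,\qquad c:F\to C,\qquad p=e\circ(c\times\id):F\times S\to X.$$
The map $e$ depends only on the pattern.

\bigskip
\noindent{\bf PROCEDURE A -- from a gem $\G$ to a chord system on $F=F(\G)$:}
\begin{enumerate}
\item For each chord $\{a,b\}$, draw in $\Pi$ a band of parallel arcs from $\Pi_a$ to $\Pi_b$, so that bands of non-crossing chords are disjoint.
\item Take the preimages of the bands under the folding map $F\to\Pi$. This gives an annulus labelled $\{a,b\}$ for each $\{a,b\}$-residue.
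\item Discard the null-homotopic annuli. Among isotopic annuli with the same label, keep only one.
\end{enumerate}

The resulting system has at most $N=(3g-3)(n+1)(n-2)/2$ annuli. Therefore its pattern belongs to a finite list. We write $X,p$ for the objects associated to this system, and $\widetilde X,\tilde p$ for those associated to the system of step 2.

\begin{prop}\label{model}
Let $\G$ be a gem of $M$.
\begin{itemize}
\item[(i)] $\widetilde X$ is a subpolyhedron of $M$, and $\tilde p$ extends to a PL surjection $\Psi:F\times D\to M$ such that $\Psi^{-1}(\widetilde X)=F\times S$ and $\Psi^{-1}(x)$ is contractible for every $x\notin\widetilde X$.
\item[(ii)] There is a PL surjection $q:\widetilde X\to X$ with contractible point-inverses such that $p=q\circ\tilde p$.
\end{itemize}
Consequently, the induced maps
$$M\longleftarrow\widetilde X\cup_{\tilde p}(F\times D)\longrightarrow X\cup_p(F\times D)$$
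are homotopy equivalences.
\end{prop}

\begin{proof}
(i) Apply the construction of $X$ to the polygon $\Pi$ with its bands. We get a family $\mathcal T$ of trees over $S$ and a map $\Pi\times S\to\mathcal T$, whose point-inverses are arcs or discs. For $x\in\mathcal T$, let $T(x)$ be the set of colors $i$ such that the preimage of $x$ meets $\Pi_i\times S$; each such intersection is a point or a segment.

If $x$ is interior to the edge $\chi$ of a tree, then $T(x)=\chi$. If $x$ is a vertex of the tree over $\theta$, then $T(x)$ is the vertex set of one of the cells into which the support of $\theta$ dissects the polygon with vertices $0,\dots,n$. So $T(x)$ is always a proper set of colors, not contained in a consecutive pair. For such a set $T$, let $\mathcal T_T=\{x:T(x)\supset T\}$. We claim that $\mathcal T_T$ is a ball of dimension $n-|T|$, with interior $\{x:T(x)=T\}$.

If $|T|\ge3$, then $\mathcal T_T$ is identified with the set of $\theta\in S$ for which $T$ lies in one cell. Such a $\theta$ consists of weights on the $k\ge1$ sides of $T$ which are chords, and of laminations of the polygons cut off by these sides. Without the normalization $\sum\theta_\chi=1$, these data form a cone $[0,\infty)^k\times\mathbb R^l$, with $k+l=n+1-|T|$. Moreover $T(x)=T$ exactly when the $k$ weights are positive. If $T$ is a chord $\chi$, the cone is $\{0\le s\le\theta_\chi\}\times\mathbb R^{n-3}$, and $T(x)=T$ exactly when $0<s<\theta_\chi$. The claim follows.

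By coning inductively, we identify $\mathcal T$ with a subcomplex of $\sigma$, so that $\mathcal T_T=\sigma_T$. The remaining faces $\sigma_T$ have $T=\{i,i+1\}$, $T=\{i\}$ or $T=\emptyset$. In this order, extend $\Pi\times S\to\mathcal T$ by coning to maps $\Pi_T\times D\to\sigma_T$. At each stage, the map already defined on the boundary is onto $\partial\sigma_T$ and has contractible point-inverses. So its cone has contractible point-inverses, and takes interior to interior.

Now glue copies of the resulting map $\Pi\times D\to\sigma$ according to $\G$, to obtain $\Psi$. The components in $F$ lying over an arc or a disc of $\Pi$ correspond to the $T$-residues, where $T$ is the set of sides that it meets. Hence the copies of $\mathcal T$ glue to $\widetilde X$, and $\Psi$ extends $\tilde p$. Outside $\widetilde X$ the identifications in $F\times D$ and in $M$ are the same, so the point-inverses are those of a single copy.

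(ii) Let $q$ contract the edges of the discarded annuli. We must check that these edges form a forest in each graph. An embedded cycle of the graph lifts to a loop in $F$ which crosses each annulus of the cycle once, and no other annulus of that graph. By intersection numbers mod $2$, the cycle contains no null-homotopic annulus. For the same reason, if it contains a discarded annulus, it also contains the isotopic one which was kept.
\end{proof}

\section{Wall moves}\label{sec.moves}

An \emph{isotopy} of a chord system is a PL isotopy of its annuli through chord systems; annuli whose labels cross are allowed to move across each other. Isotopies and homeomorphisms of $F$ preserve the pattern. So does the following move.

\begin{defn}
Fix a box and a compact connected subsurface $Y\subset F$, possibly $F$ itself, such that every annulus meeting $Y$ has a positive or a negative label. Let $f$ be an orientation-preserving homeomorphism of $F$ which is the identity outside $Y$ and fixes a point $y_0\in Y$. The associated \emph{wall move} replaces each annulus $\alpha$ with positive label by $f\circ\alpha$.
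\end{defn}

The result is again a chord system, because positive labels cross negative ones and all other annuli miss $Y$. We identify its graph $G'_\delta$ with $G_\delta$ by means of $f$ if $\delta$ has no negative chord, and by the identity if $\delta$ has no positive chord. When both rules apply they agree, since $Y$ is then collapsed to a vertex.

For $y,y'\in Y$, let $m(y,y')\in C$ have the same $\delta$-coordinate as $c(y)$ if $\delta$ has no negative chord, and the same as $c(y')$ if $\delta$ has no positive chord. This defines a map $m:Y\times Y\to C$. The maps $c,c'$ before and after the move agree outside $Y$, and
\begin{equation}\label{mixed}
c(y)=m(y,y),\qquad c'(y)=m(f^{-1}y,y)\qquad(y\in Y).
\end{equation}
In particular $c(F)$ and $c'(F)$ lie in the same component of $C$. Geometrically, the move cuts $X\cup_p(F\times D)$ along the wall $Y\times D_0$ and reglues it by $f$.

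\begin{thm}\label{reduction}
There is a finite list of chord systems on $F$ with the following property. Every chord system with at most $N$ annuli, all essential, can be transformed into a member of the list by a sequence of bounded length consisting of isotopies, orientation-preserving homeomorphisms of $F$ and wall moves.
\end{thm}

No bound is asserted on the mapping classes used in the moves.

\section{Proof of Theorem \ref{reduction}}\label{sec.reduction}

The proof has three steps:
\begin{itemize}
\item[(i)] a single mapping class is undone, up to a finite ambiguity, by boundedly many mapping classes of subsurfaces on which it has a large projection (Lemma \ref{one});
\item[(ii)] the same is done for a family of curves (Lemma \ref{many});
\item[(iii)] these operations are realized by wall moves.
\end{itemize}

In this section curves are essential, simple and closed. A \emph{domain} is an isotopy class of connected essential subsurfaces of $F$ other than pairs of pants. Its \emph{complexity} is $3\,\mathrm{genus}(Y)+\#\pi_0(\partial Y)-3$, except that annuli are given complexity $0$. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. Two distinct domains are disjoint, nested or overlapping; a boundary annulus of $Y$ counts as disjoint from $Y$.

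We denote by $d_Y(\cdot,\cdot)$ the diameter of the union of the subsurface projections to the curve graph of $Y$; it satisfies the triangle inequality. Fix a complete marking $\mu$ of $F$. There is a constant $\kappa$ such that the following hold for every mapping class $a$, where $\nu=a\mu$ (\cite{MM}, \cite{Be}; for (c) and (d) see \cite[Section 2]{BHS}).
\begin{itemize}
\item[(a)] Disjoint curves $\alpha,\beta$ which cut $Y$ have $d_Y(\alpha,\beta)\le\kappa$. Some mapping class $f$ supported in $Y$ satisfies $d_Y(\mu,f\nu)\le\kappa$. If $f$ is supported in $Y$ and $U\ne Y$ is disjoint from $Y$, then $d_U(\nu,f\nu)\le\kappa$.
\item[(b)] If $Y$ and $U$ overlap, then $\min\{d_Y(\nu,\partial U),d_U(\nu,\partial Y)\}\le\kappa$. If $Y$ is properly nested in $U$ and $d_Y(\mu,\nu)>\kappa$, then $d_U(\nu,\partial Y)\le d_U(\mu,\nu)+\kappa$.
\item[(c)] On any set of pairwise non-nested domains $Y$ with $d_Y(\mu,\nu)>100\kappa$, a strict partial order is defined by: $Y\prec U$ if they overlap and $d_Y(\nu,\partial U)\le\kappa$.
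\item[(d)] For every $s$ there is $k(s)$ such that, if $k(s)$ domains of equal complexity have $d_Y(\mu,\nu)>\kappa$, then some domain $U$ of larger complexity has $d_U(\mu,\nu)>s$.
\item[(e)] For every $s$, only finitely many $a$ satisfy $d_Y(\mu,a\mu)\le s$ for all $Y$.
\end{itemize}
Moreover, for a fixed curve $\alpha$, the numbers $d_Y(\mu,\alpha)$ are bounded as $Y$ ranges over the domains cut by $\alpha$.

\begin{lemma}\label{one}
For every $t$ there are a number $k$ and a finite set of mapping classes, such that any mapping class can be carried into this set by at most $k$ steps of the following form: replace $a$ by $fa$, where $f$ is supported in a domain $Y$ with $d_Y(\mu,a\mu)>t$.
\end{lemma}

\begin{proof}
We treat the complexities $\xi$ in decreasing order. Suppose that, for a bounded number $s\ge\max\{t,100\kappa\}$, we have $d_U(\mu,\nu)\le s$ for all $U$ of complexity greater than $\xi$. Let $\mathcal Y$ be the set of domains of complexity $\xi$ with $d_Y(\mu,\nu)>s$. By (d) its size is bounded. If it is not empty, choose $Y\in\mathcal Y$ maximal for $\prec$, and choose $f$ supported in $Y$ with $d_Y(\mu,f\nu)\le\kappa$.

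We claim that every domain $U$ of complexity at least $\xi$ which is cut by $\partial Y$ satisfies
\begin{equation}\label{near}
d_U(\nu,\partial Y)\le s+\kappa.
\end{equation}
If $Y$ is nested in $U$, this follows from (b). Otherwise they overlap, and we may assume $d_U(\nu,\partial Y)>\kappa$. Then $d_Y(\nu,\partial U)\le\kappa$. By maximality $U\notin\mathcal Y$, so $d_U(\mu,\nu)\le s$. Also $d_Y(\mu,\partial U)>s-\kappa>\kappa$, so $d_U(\mu,\partial Y)\le\kappa$ by (b) applied to $\mu$. This proves \eqref{near}.

Since $f$ fixes $\partial Y$, inequality \eqref{near} for $f^{-1}U$ gives $d_U(f\nu,\partial Y)\le s+\kappa$. Hence $d_U(\nu,f\nu)\le2(s+\kappa)$. By (a), the same bound holds for the domains $U\ne Y$ disjoint from $Y$.

Replace $\nu$ by $f\nu$ and $s$ by $3s+2\kappa$. The assumption on the larger complexities still holds, and the new set $\mathcal Y$ is contained in the old one with $Y$ removed. After a bounded number of steps $\mathcal Y$ is empty, and we pass to the next complexity. At the end all projections are bounded, and (e) applies.
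\end{proof}

A \emph{$t$-move} on a tuple of isotopy classes of curves is the following operation. Choose a domain $Y$, and divide the curves cutting $Y$ into two possibly empty sets $\mathcal K,\mathcal K'$, with $d_Y(\alpha,\beta)>t$ for all $\alpha\in\mathcal K$ and $\beta\in\mathcal K'$. Then apply one mapping class supported in $Y$ to all curves of $\mathcal K$.

\begin{lemma}\label{many}
For all $r$ and $t$ there are a number $k$ and a finite set of curves, such that at most $k$ $t$-moves carry any $r$-tuple of curves to a tuple of curves of this set.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Carry $\alpha_1,\dots,\alpha_{r-1}$ into a finite set by boundedly many $2t$-moves. Each of them extends to a $t$-move on the whole tuple. Indeed, if $\alpha_r$ cuts $Y$, put it in $\mathcal K$ when it is within distance $t$ of a member of $\mathcal K$, and in $\mathcal K'$ otherwise.

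Now write $\alpha_r=a\alpha_0$, where $\alpha_0$ belongs to a finite set of representatives of the topological types of curves. There is a bounded $R$ with $d_Y(\mu,\alpha_i)\le R$ whenever $0\le i<r$ and $\alpha_i$ cuts $Y$. Hence also $d_Y(a\mu,a\alpha_0)\le R$ whenever $a\alpha_0$ cuts $Y$. Apply Lemma \ref{one} to $a$, with $t+2R$ in place of $t$. Each step either fixes $a\alpha_0$, or is a $t$-move with $\mathcal K=\{a\alpha_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By an isotopy, we regard the annuli as thin neighborhoods of their cores.

First note that an isotopy of the chord system puts all cores in minimal position with each other and with a representative of any given multicurve. Indeed, take a bigon which is minimal under inclusion. Every other curve meets it in arcs joining its two sides. Pushing one side across the bigon therefore lowers the number of crossings, and keeps disjoint curves disjoint.

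We now realize a $\kappa$-move $(Y,\mathcal K,\mathcal K',f)$ on the cores. Put the cores and $\partial Y$ in minimal position. A core which does not cut $Y$ then lies outside $Y$, or lies in $Y$ and is parallel to its boundary; the latter cores are pairwise disjoint. After shrinking $Y$, only the annuli of $\mathcal K\cup\mathcal K'$ meet it. If $\mathcal K'$ is empty, the move is the homeomorphism $f$ of $F$, so assume that it is not.

By (a), every curve of $\mathcal K$ meets every curve of $\mathcal K'$, so their labels cross. Divide the labels of $\mathcal K$ into the classes of the equivalence relation generated by non-crossing. Let $\mathcal A$ be one class, and let $\beta\notin\mathcal A$ be the label of an annulus meeting $Y$. Then $\beta$ crosses every chord of $\mathcal A$, and so it divides their ends into two sets.

This division does not depend on $\beta$. For two non-crossing chords there is only one way of dividing their ends by a chord crossing both, and $\mathcal A$ is connected by such pairs. Let $I_1,I_3$ be the intervals spanned by the two sets on the two sides of $\beta$, and let $I_2,I_4$ be the gaps between them. For this box, the chords of $\mathcal A$ are positive and every such $\beta$ is negative. Applying $f$ to the annuli with labels in $\mathcal A$ is thus a wall move. We perform it for each class in turn; the set of annuli meeting $Y$ does not change.

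By Lemma \ref{many}, a bounded number of these operations brings the cores into a finite set of isotopy classes. After removing bigons they have a bounded number of crossings. Up to isotopy and orientation-preserving homeomorphism, there are finitely many such systems.
\end{proof}

\section{From chord systems to finiteness}\label{sec.proofs}

Fix a pattern with at most $N$ annuli and a component $C_0$ of $C$. Since there are finitely many choices, it suffices to consider the family $\mathcal M$ of manifolds for which Procedure A gives this pattern, with $c(F)\subset C_0$. Let
$$\widehat X=X\cup_e(C_0\times D),$$
and let $B$ be its Postnikov $(n-2)$-type. Thus $\widehat X\to B$ is $(n-1)$-connected, and
\begin{equation}\label{vanish}
\pi_i(B)=0\qquad\text{for }i\ge n-1.
\end{equation}
We take for $B$ a simplicial complex containing $X$, such that the resulting extension $\bar e:C_0\times D\to B$ of $e$ is PL. Every chord system with the given pattern and component yields a map
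$$\bar p=\bar e\circ(c\times\id):(F\times D,F\times S)\longrightarrow(B,X).$$

\begin{lemma}\label{wall}
Let $\bar p,\bar p'$ be the maps before and after a wall move. Then $\bar p$ is homotopic rel $F\times S$ to a PL map $h$ with
$$h(y,\theta)=\bar p(y_0,\theta)\qquad\text{for }(y,\theta)\in Y\times D_0,$$
and $\bar p'$ is homotopic rel $F\times S$ to the map $h'$ which equals $h$ on $F\times D_-$ and $h\circ(f^{-1}\times\id)$ on $F\times D_+$.
\end{lemma}

\begin{proof}
For $y,y'\in Y$, consider the map $\bar e(m(y,y'),\cdot):D\to B$. Its restriction to $S_+$ depends only on $y$, its restriction to $S_-$ only on $y'$, and its restriction to $S_0$ on neither. Restricting to $D_0$ gives a map $Y\times Y\to\Omega$, where $\Omega$ is the space of maps $D_0\to B$ with this boundary value. Since $\Omega\simeq\Omega^{n-3}B$, its components are aspherical by \eqref{vanish}.

Sliding $D_0$ across $D_-$ onto $S_-$ shows that $Y\times\{y_0\}\to\Omega$ is null-homotopic. Sliding it across $D_+$ shows the same for $\{y_0\}\times Y\to\Omega$. So $Y\times Y\to\Omega$ is trivial on $\pi_1$, and its restriction to the diagonal is homotopic rel $y_0$ to a constant. By \eqref{mixed} and homotopy extension, we get $h$ by a homotopy of $\bar p$ which is fixed on $(F\times S)\cup(\{y_0\}\times D)$.

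Again by \eqref{mixed}, the maps $h'$ and $\bar p'$ agree on this subspace. The space $F\times D$ is obtained from it by attaching cells of dimensions $n-1$ and $n$. By \eqref{vanish}, the two maps are homotopic relative to it.
\end{proof}

We denote by $L_j(M)\in H^{4j}(M;\mathbb Q)$ the Hirzebruch classes of $M$.

\begin{prop}\label{bounded}
For each $M\in\mathcal M$ there is a map $\gamma:M\to B$ such that:
\begin{itemize}
\item[(i)] $\gamma$ is $(n-2)$-connected, and its kernel on $\pi_{n-2}$ is finitely generated over $\mathbb Z\pi_1(M)$;
\item[(ii)] the classes $\gamma_*[M]$, for $M\in\mathcal M$, form a finite subset of $H_n(B;\mathbb Z)$;
\item[(iii)] for each $j\ge1$ and $u\in H^{n-4j}(B;\mathbb Z)$, the numbers $\langle L_j(M)\cup\gamma^*u,[M]\rangle$, for $M\in\mathcal M$, form a finite set.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{model}, there is a PL map $\gamma:M\to B$ which restricts to $q$ on $\widetilde X$, with $\gamma\circ\Psi\simeq\bar p$ rel $F\times S$. We identify $F(\G)$ with $F$ so that $\Psi:(F\times D,F\times S)\to(M,\widetilde X)$ has degree $+1$.

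(i) The mapping cylinder of $c:F\to C_0$ is obtained from $F$, up to homotopy, by attaching finitely many cells of positive dimension. So $\widehat X$ is obtained from $X\cup_p(F\times D)\simeq M$ by attaching finitely many cells of dimension at least $n-1$.

(ii) Since $\dim X\le n-2$, the group $H_n(B)$ injects into $H_n(B,X)$. There $\gamma_*[M]$ becomes $\bar p_*[F\times D]$. This class is unchanged by isotopies and by orientation-preserving homeomorphisms.

It is unchanged by wall moves too. The maps $h,h'$ of Lemma \ref{wall} factor through the space obtained from $F\times D$ by collapsing $Y\times D_0$ onto $D_0$. They differ by a homeomorphism of this space which preserves the orientation away from $D_0$, and hence preserves the image of $[F\times D]$. Now Theorem \ref{reduction} gives (ii), as the pattern of a listed system can be identified with the fixed one in only finitely many ways.

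(iii) Put $r=n-4j$ and $I=[0,1]$. Let $B_0$ be a skeleton of $B$ of dimension at least $n+1$ which contains the image of $\bar e$. We take all maps and homotopies in $B_0$. The stable homotopy groups of spheres in positive degrees are finite. So, after replacing $u$ by a non-zero multiple, there are $k$ and a PL map
$$\varphi:(B_0\times I^k,B_0\times\partial I^k)\to(\mathbb S^{r+k},*)$$
which pulls the generator back to the suspension of $u$.

Given $M$, choose a point $z\ne*$ generic for the finitely many maps and homotopies used below. For a PL map $h:W\to B_0$ from a compact oriented $n$-manifold, put
$$Z(h)=(\varphi\circ(h\times\id))^{-1}(z)\subset W\times I^k.$$
This is a compact oriented $4j$-manifold. Its signature is unchanged by homotopies of $h$ rel $\partial W$. By Thom's construction of the PL Hirzebruch classes (\cite[\S20]{MS}),
$$\sign Z(\gamma)=\pm\langle L_j(M)\cup\gamma^*u,[M]\rangle.$$
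It is enough to bound this integer.

The signature of a non-compact oriented $4j$-manifold will mean that of the cup product on $H_c^{2j}(\,\cdot\,;\mathbb Q)$ of its interior. If $J$ is a subpolyhedron of a compact oriented $4j$-manifold $Z$, then
\begin{equation}\label{remove}
|\sign Z-\sign(Z\setminus J)|\le\dim H^{2j}(J,J\cap\partial Z;\mathbb Q).
\end{equation}
Indeed, extension by zero preserves the forms, and its cokernel embeds in the group on the right. We will also use that the fibers of a fixed PL map on a compact polyhedral pair have finitely many homeomorphism types. In particular, the bounds below do not depend on $z$.

\smallskip
\emph{Passing from $M$ to its chord system.} Let $J=Z(\gamma)\cap(\widetilde X\times I^k)$. By Proposition \ref{model}(ii), $J$ has the homology of the fiber of $\varphi|_{X\times I^k}$ over $z$, so its Betti numbers are bounded. By Proposition \ref{model}(i), the interior of $Z(\gamma\circ\Psi)$ maps properly onto $Z(\gamma)\setminus J$, with degree one and with contractible fibers. The Vietoris--Begle theorem gives
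$$\sign(Z(\gamma)\setminus J)=\sign Z(\gamma\circ\Psi)=\sign Z(\bar p).$$
By \eqref{remove}, the difference $\sign Z(\gamma)-\sign Z(\bar p)$ is bounded.

\smallskip
\emph{Isotopies.} An isotopy gives a homotopy $\bar p_t$. Its preimage of $z$ has boundary $Z(\bar p_0)\cup Z'\cup Z(\bar p_1)$, where $Z'\subset F\times S\times I\times I^k$. Consider the natural proper map $Z'\to X\times I^k$. For fixed $\theta$, the annuli with labels in the support of $\theta$ are disjoint, so they move by an ambient isotopy of $F$. Each non-empty fiber of the map is therefore the track of a circle or of a subsurface, and retracts by deformation onto its end $t=0$.

By the Leray spectral sequence, the inclusion of the end $t=0$ in $Z'$ is an isomorphism on cohomology. Hence $\sign Z'=0$, and Novikov additivity gives $\sign Z(\bar p_0)=\sign Z(\bar p_1)$.

\smallskip
\emph{Wall moves.} Take $h,h'$ as in Lemma \ref{wall}. Both $Z(h)$ and $Z(h')$ meet $Y\times D_0\times I^k$ in $J=Y\times Q$, where
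$$Q=\{(\theta,w)\in D_0\times I^k:\ \varphi(\bar e(c(y_0),\theta),w)=z\}.$$
The complements of $J$ in the two manifolds are homeomorphic, preserving orientation, by $f$ over $D_+$ and by the identity over $D_-$. The pair $(Q,Q\cap(S_0\times I^k))$ is a fiber of the PL map
$$C_0\times(D_0,S_0)\times I^k\to C_0\times\mathbb S^{r+k},\qquad(x,\theta,w)\mapsto(x,\varphi(\bar e(x,\theta),w)),$$
and there are finitely many boxes. The subsurfaces $Y$ used in the proof of Theorem \ref{reduction} are essential, so their Betti numbers are bounded. By \eqref{remove}, each of these wall moves changes $\sign Z(\bar p)$ by a bounded amount, whatever $f$ is.

\smallskip
Orientation-preserving homeomorphisms of $F$ do not change $\sign Z(\bar p)$. By Theorem \ref{reduction}, after a bounded number of steps $\bar p$ is one of finitely many maps. For these the Betti numbers of $Z(\bar p)$ are bounded, and (iii) follows.
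\end{proof}

The remaining step uses the following theorem of Baues and Bleile (\cite[Theorem 3.1]{BB}). \emph{Let $P$ satisfy $\pi_i(P)=0$ for $i\ge n-1$, and let $\ell:M\to P$ and $\ell':M'\to P$ be $(n-1)$-connected maps from closed oriented $n$-manifolds. If $\ell_*[M]=\ell'_*[M']$, then there is an orientation-preserving homotopy equivalence $M\to M'$ over $P$.} Here ``over $P$'' means commuting with the given maps up to homotopy. Our maps to $B$ are one degree less connected, and this costs only a finite ambiguity.

\begin{lemma}\label{homotopy}
Fix $\omega\in H_n(B;\mathbb Z)$. The pairs $(M,\gamma)$ which satisfy Proposition \ref{bounded}(i) and $\gamma_*[M]=\omega$ fall into finitely many classes under orientation-preserving homotopy equivalence over $B$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_1(B)$. Fix one pair $(M_0,\gamma_0)$, and let $\ell_0:M_0\to P$ be the Postnikov $(n-2)$-type of $M_0$. Then $\gamma_0$ factors through a fibration $P\to B$ with fiber $K(A,n-2)$, where $A$ is a finitely generated $\mathbb Z\pi$-module. Let $k\in H^{n-1}(B;A)$ be its twisted $k$-invariant. Since $\gamma_0^*k=0$, we have $k\cap\omega=0$.

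Let $(M,\gamma)$ be another pair. As $n-2\ge3$, the map $\gamma$ induces isomorphisms on homology and cohomology in degrees at most $2$, with any local coefficients. From $\gamma_*(\gamma^*k\cap[M])=k\cap\omega=0$ and Poincar\'e duality we get $\gamma^*k=0$. So $\gamma$ has a lift $\ell:M\to P$.

Again because $n-2\ge3$, we have $H_{n-1}(K(A,n-2))=0$ and $H_n(K(A,n-2))=A/2A$. Let $\Phi\subset H_n(P)$ be the image of the homology of the fiber. It is a quotient of $H_0(B;A/2A)$, so it is finite. By the Serre spectral sequence,
$$\ker\big(H_n(P)\to H_n(B)\big)\big/\Phi$$
is a quotient of $H_2(B;A)$.

The lift can be changed by any class $x\in H^{n-2}(M;A)$. Modulo $\Phi$, this changes $\ell_*[M]$ by the image of $\pm\gamma_*(x\cap[M])\in H_2(B;A)$. To see this, pull the fibration back to $M$ and use $\ell$ as zero section. The edge homomorphism $H_n(\gamma^*P,M)\to H_2(M;A)$ is given by cap product with the fiberwise fundamental class, and the new section pulls that class back to $x$. Since $x\mapsto\gamma_*(x\cap[M])$ is onto, we may choose $\ell$ so that
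$$\ell_*[M]-\ell_{0*}[M_0]\in\Phi.$$

We check that this lift is $(n-1)$-connected. It induces isomorphisms on $\pi_1$, and on homology and cohomology with coefficients $\mathbb Z\pi$ in degrees at most $n-3$. The fiber is $2$-connected, so every $v\in H^i(P;\mathbb Z\pi)$ with $i=1,2$ has zero cap product with $\Phi$. Therefore
$$\ell_*(\ell^*v\cap[M])=\ell_{0*}(\ell_0^*v\cap[M_0]).$$
The right-hand side defines an isomorphism onto $H_{n-2}(P;\mathbb Z\pi)$ for $i=2$, and a surjection onto $H_{n-1}(P;\mathbb Z\pi)$ for $i=1$. By Poincar\'e duality, $\ell_*$ is then bijective in degree $n-2$ and surjective in degree $n-1$. The relative Hurewicz theorem in the universal covers shows that $\ell$ is $(n-1)$-connected.

By the theorem of Baues and Bleile, there are at most $|\Phi|$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume $g\ge2$, and it suffices to treat each of the finitely many families $\mathcal M$. For $j\ge1$, the map $\gamma^*:H^{n-4j}(B;\mathbb Z)\to H^{n-4j}(M;\mathbb Z)$ is an isomorphism. Choose finitely many generators $u$ of these groups.

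By Proposition \ref{bounded} and Lemma \ref{homotopy}, $\mathcal M$ splits into finitely many classes with the following property: two members of one class are related by an orientation-preserving homotopy equivalence over $B$, and have the same numbers $\langle L_j(M)\cup\gamma^*u,[M]\rangle$. By Poincar\'e duality, the equivalence preserves every $L_j$. Hence it preserves the rational Pontryagin classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a manifold $M$ in one of the classes of Theorem \ref{main1}, with $\pi=\pi_1(M)$ free of rank $b\ge0$. The Whitehead group of $\pi$ vanishes. So every member of the class, with its homotopy equivalence to $M$, defines an element of the structure set in the surgery exact sequence (\cite{Wa})
$$[(M\times I)/\partial,\,G/PL]\longrightarrow L_{n+1}(\mathbb Z\pi)\longrightarrow\mathcal S^{PL}(M)\longrightarrow[M,G/PL].$$
The equivalence preserves the rational Pontryagin classes, and $G/PL\to BPL$ is a rational equivalence. Its normal invariant therefore lies in the torsion subgroup of $[M,G/PL]$, which is finite.

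Moreover $L_{n+1}(\mathbb Z\pi)\cong L_{n+1}(\mathbb Z)\oplus L_n(\mathbb Z)^b$ by \cite{Ca}. Up to finite index, these summands are realized by normal maps over $M\times I$: insert a closed simply-connected surgery problem at a point, or its product with a circle along a generating loop. So $L_{n+1}(\mathbb Z\pi)$ acts on $\mathcal S^{PL}(M)$ with finite orbits. Only finitely many structures occur, and hence only finitely many PL manifolds.
\end{proof}

\begin{example}
For $m\ge3$ there are infinitely many PL manifolds homotopy equivalent to $\mathbb{CP}^m$ (\cite{Wa}), and each has a handle decomposition with $m+1$ handles. By Theorem \ref{main2} their regular genera are unbounded. Thus the regular genus takes infinitely many values on a single homotopy type, and no function of the number of handles bounds it.
\end{example}

\begin{example}
By Theorem \ref{main1}, in each odd dimension $n\ge5$ the regular genus of a lens space tends to infinity with the order of its fundamental group. In dimension three it is always one.
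\end{example}

\begin{thebibliography}{99}
\bibitem{BC} B.~Basak, M.R.~Casali, \emph{Lower bounds for regular genus and gem-complexity of PL 4-manifolds}, Forum Math. 29 (2017).
\bibitem{BB} H.J.~Baues, B.~Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. 8 (2008).
\bibitem{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem{BHS} J.~Behrstock, M.F.~Hagen, A.~Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. 299 (2019).
\bibitem{Ca} S.E.~Cappell, \emph{A splitting theorem for manifolds and surgery groups}, Bull. Amer. Math. Soc. 77 (1971).
\bibitem{CC1} M.R.~Casali, P.~Cristofori, \emph{Cataloguing PL 4-manifolds by gem-complexity}, Electron. J. Combin. 22(4) (2015).
\bibitem{CC2} M.R.~Casali, P.~Cristofori, \emph{Kirby diagrams and 5-colored graphs representing compact 4-manifolds}, arXiv:2101.10661.
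\bibitem{CG} M.R.~Casali, C.~Gagliardi, \emph{Classifying PL 5-manifolds up to regular genus seven}, Proc. Amer. Math. Soc. 120 (1994).
\bibitem{CS} A.~Cavicchioli, F.~Spaggiari, \emph{On the genus of real projective spaces}, Arch. Math. 89 (2007).
\bibitem{Cr} P.~Cristofori, \emph{On the genus of $S^m\times S^n$}, J. Korean Math. Soc. 41 (2004).
\bibitem{FG} M.~Ferri, C.~Gagliardi, \emph{The only genus zero $n$-manifold is $S^n$}, Proc. Amer. Math. Soc. 85 (1982).
\bibitem{FGG} M.~Ferri, C.~Gagliardi, L.~Grasselli, \emph{A graph-theoretical representation of PL-manifolds. A survey on crystallizations}, Aequationes Math. 31 (1986).
\bibitem{FT} S.~Fomin, D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).
\bibitem{Ga} C.~Gagliardi, \emph{Extending the concept of genus to dimension $n$}, Proc. Amer. Math. Soc. 81 (1981).
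\bibitem{La} R.C.~Lacher, \emph{Cell-like mappings. I}, Pacific J. Math. 30 (1969).
\bibitem{MM} H.~Masur, Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem{MS} J.~Milnor, J.~Stasheff, \emph{Characteristic classes}, Princeton University Press, 1974.
\bibitem{RS} E.~Rips, Z.~Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).
\bibitem{Wa} C.T.C.~Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.
\end{thebibliography}

\end{document}
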